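# Round uniformization of Julia sets without geometric finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Luo and Ntalampekos characterized the geometrically finite rational maps whose Fatou components can be sent to round disks by one quasiconformal map. We remove geometric finiteness. For finite sets of components we obtain a characterization valid for every rational map. For the whole Fatou set we obtain a criterion that is sufficient for every rational map, and is necessary unless a recurrent critical orbit accumulates on the boundary of a non-periodic component. An example shows that this exception cannot be removed. We also settle the problem for quadratic Siegel polynomials.

## 1. Introduction

A family of disjoint domains in $\widehat{\mathbb C}$ is *$K$-round* if some $K$-quasiconformal homeomorphism of $\widehat{\mathbb C}$ maps each of them onto a round disk. It is *round* if it is $K$-round for some $K$.

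Throughout, $f$ is a rational map of degree at least 2. The family $\mathcal U$ consists either of all Fatou components or, for a polynomial, of the bounded ones. In the first case, $\mathcal U$ is round exactly when $J(f)$ is quasiconformally equivalent to a Schottky set. We assume that $\mathcal U$ has at least three members. Otherwise a nonempty $\mathcal U$ can be round only if $J(f)$ is a Jordan curve, a case settled in [LN, Proposition 1.3].

Consider the following conditions.

1. Every member of $\mathcal U$ is a Jordan domain.
2. Every parabolic periodic point has multiplicity 3.
3. A parabolic periodic point lies on the boundary of no periodic member other than its immediate basins.
4. If the closures of two members meet, they meet in a single point, which is not critical and is eventually mapped to a parabolic cycle.
5. Every Siegel disk is a quasidisk.
6. For each critical point $c$, the limit set $\omega(c)$ misses the boundary of every *non-periodic* member.

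### Previous results

Bonk, Lyubich and Merenkov [BLM] proved roundness for postcritically finite maps with carpet Julia sets. The best subsequent results are the following.

* Luo and Ntalampekos [LN, Theorems 1.1 and 1.2] proved that, for **geometrically finite** $f$, the family $\mathcal U$ is round if and only if (1)–(4) hold.
* Qiu, Yang and Zeng [QYZ, Theorems 1.1 and 1.2] proved roundness for **carpet** Julia sets when every $\omega(c)$ misses the boundaries of *all* Fatou components. For semi-hyperbolic maps, they showed that this hypothesis is equivalent to uniform relative separation of the components. This does not characterize roundness, since round carpets need not be uniformly separated.

### New results

**Theorem A.** *For every rational map, all finite subfamilies of $\mathcal U$ are round if and only if (1)–(5) hold.*

**Theorem B.** *(a) For every rational map, (1)–(6) imply that $\mathcal U$ is round. The uniformizing map can be chosen 1-quasiconformal on $\widehat{\mathbb C}\setminus\bigcup\mathcal U$, and is then unique on that set up to Möbius maps.*

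*(b) Suppose that no recurrent critical orbit accumulates on the boundary of a non-periodic member. Then $\mathcal U$ is round if and only if (1)–(6) hold.*

For geometrically finite maps, the hypothesis of (b) is automatic, (5) is vacuous, and (6) follows from (1)–(4) by Lemma 1. Thus Theorem B contains the main theorems of [LN]. It also contains the roundness theorem of [QYZ]. It gives a complete characterization for all maps without recurrent critical points in $J(f)$, allowing infinite critical orbits and parabolic points. In particular, it answers question (Q2) of [QYZ], on which carpet Julia sets are round, for semi-hyperbolic maps.

The hypothesis in (b) cannot be dropped.

**Theorem C.** *There is a quartic rational map whose Julia set is quasiconformally equivalent to a round Sierpiński carpet, and which has a recurrent critical orbit accumulating on the boundary of a non-periodic Fatou component.*

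Condition (6) cannot be omitted either; see the remark ending Section 6. I do not claim a characterization for the whole family $\mathcal U$ in the case excluded in (b).

Condition (6) allows critical orbits to accumulate on periodic boundaries, and this admits Siegel disks.

**Corollary D.** *Let $f$ be a quadratic polynomial with a cycle of Siegel disks. Its bounded Fatou components form a round family if and only if the Siegel disks are quasidisks with no critical point on their boundaries.*

Such polynomials exist, by Herman's examples [D]. Together with [LN, Corollary 1.4], this gives a criterion for every quadratic polynomial.

## 2. Tools

We use standard complex dynamics [Mi], Koebe's distortion theorem, Słodkowski's $\lambda$-lemma, and the quasisymmetry of quasiconformal maps. We also use two standard properties of $K$-quasidisks, with constants depending only on $K$.

* Two points at distance $r$ can be joined inside the quasidisk by a path of diameter $O(r)$.
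* (*Corkscrew property.*) A closed quasidisk that contains $z$ and has diameter at least $r$ contains a disk of radius $\kappa r$ inside $D(z,r)$.

Put $\Delta(X,Y)=\operatorname{dist}(X,Y)/\min(\operatorname{diam}X,\operatorname{diam}Y)$. None of the following results assumes geometric finiteness.

**(T1)** [N, Theorem 1.1] A family of at least two disjoint Jordan domains with distinct boundaries is round if its pairs are $K$-round for a common $K$. The map can be chosen 1-quasiconformal off the domains, and is then unique there up to Möbius maps. Also, pairs of uniform quasidisks are uniformly round if $\Delta$, or the modulus of the annulus between them, is bounded below [B, Theorem 1.1], [H, Corollary 2.4].

**(T2)** [LN, Lemmas 2.8, 3.3 and Theorem 3.4] For two quasidisks whose closures meet in exactly one point, roundness depends only on the germ of the pair at that point, up to quasiconformal equivalence. Such a pair is round if it consists of the two immediate basins of a parabolic point of multiplicity 3.

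**(T3)** [LPS, Proposition 2.3 and Theorem 2.4] Consider two real-analytic circle coverings without critical points, each topologically conjugate to $z^d$ with $d\ge2$. An orientation-preserving conjugacy between them that matches their parabolic periodic points is quasisymmetric.

**(T4)** [Ma]; see also [QYZ, §2.3]. Suppose that $x\in J(f)$ is not a parabolic periodic point and lies in no $\omega(c)$ with $c$ a recurrent critical point. Then, for a small disk $D$ about $x$, all components of all $f^{-n}(D)$ are small and simply connected, and map onto $D$ with bounded degree. Moreover, the boundary of a Siegel disk lies in $\omega(c)$ for some recurrent critical point $c$.

**(T5)** [LV, Theorem II.8.1] A $K$-quasiconformal embedding of a domain $D$ agrees on a compact set $E\subset D$ with a $K'(K,D,E)$-quasiconformal map of the sphere.

The *depth* of $V\in\mathcal U$ is the least $n$ for which $f^n(V)$ is periodic. There are finitely many members of each depth. Two distinct members *touch* if their closures meet, and a common boundary point is a *contact point*. We use the auxiliary condition

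**(N)** No critical point lies on the boundary of a member of $\mathcal U$.

**Lemma 1.** *Assume (1). Then (4) implies (N). If (N) holds, then:*

*(a) Near each $z\in\partial V$, with $V\in\mathcal U$, the map $f$ is conformal and $f^{-1}(f(V))$ coincides with $V$. Hence $V$ is a quasidisk if $f(V)$ is, and touching members have distinct images.*

*(b) A periodic point lies only on boundaries of periodic members.*

*(c) If any two members have at most one contact point, then every contact point is eventually periodic.*

*Proof.* In Riemann coordinates, $f:\overline V\to\overline{f(V)}$ is a finite Blaschke product. So each point of $f(V)$ near $f(z)$ has exactly one preimage in $V$ near $z$. If $z$ is critical, the other nearby preimages lie in other components of $f^{-1}(f(V))$, so $z$ is a contact point. If $z$ is not critical, there are no other nearby preimages. This proves the first assertion and (a).

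If $z$ has period $p$, then by (a) the map $f^p$ acts injectively on the members whose boundaries contain $z$. They are eventually periodic, hence periodic. This is (b). For (c), the contact points of periodic members form a finite forward invariant set, which every contact point eventually enters. ∎

The next lemma is a quantitative relative of [N, Lemma 3.2].

**Lemma 2.** *Given $K$ and $\kappa>0$, there is $\varepsilon>0$ with the following property. If $\{V,W\}$ is $K$-round, and both domains meet $D(z,\varepsilon r)$ and the complement of $D(z,r/\varepsilon)$, then every disk of radius $\kappa r$ in $D(z,r)$ meets $V\cup W$.*

*Proof.* Take counterexamples with $\varepsilon\to0$. Normalize so that $z=0$, $r=1$, and the uniformizing maps fix $0,1,\infty$. A subsequence of these maps converges to a homeomorphism. The two disjoint round image disks both approach $0$ and $\infty$, so they subconverge to complementary half-planes. But they omit a fixed open set, a contradiction. ∎

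**Lemma 3.** *There is $\delta=\delta(f,K)>0$ with the following property. Let $c\in J(f)$ be critical and let $V\in\mathcal U$. If $f(V)$ and the components of $f^{-1}(f(V))$ form a $K$-round family, then $\operatorname{dist}(c,V)\ge\delta\operatorname{diam}V$ in the spherical metric.*

*Proof.* Assume that $c$ and $f(c)$ are finite. Write $f-f(c)=\zeta^m$, where $\zeta$ is a local coordinate at $c$ and $m\ge2$. Let $R$ be the rotation by $2\pi/m$ in $\zeta$.

If the lemma fails, there are members $V_n$ as in the statement and radii $r_n\to0$ with
$$\operatorname{dist}(c,V_n)=o(r_n),\qquad r_n=o(\operatorname{diam}V_n).$$
Put $W_n=f(V_n)$. Its complement is a closed $K$-quasidisk containing $J(f)$. Apply the corkscrew property at $f(c)$ at scale $r_n^m$, and pull back. This gives a disk of radius comparable to $r_n$, within distance $O(r_n)$ of $c$, that misses $f^{-1}(W_n)$.

Choose a small arc in $V_n$ from a point $z_n$ with $|z_n-c|=o(r_n)$ to a point $z_n'$ with $|z_n'-c|/r_n\to\infty$. Its image under $R$ lies in a component of $f^{-1}(W_n)$. By Lemma 2, this component is $V_n$ for large $n$.

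Hence $z_n$ and $R(z_n)$ are joined in $V_n$ by a path of diameter $O(|z_n-c|)$. Its image is a small loop in $W_n$ whose winding number about $f(c)$ is $1$ modulo $m$, so is nonzero. This is impossible, because the complement of $W_n$ is connected and contains $J(f)$. ∎

## 3. Proof of Theorem A

### Necessity

Conditions (1) and (5) are immediate, and Lemma 3 gives (N). Among three or more disjoint round disks, two closures share at most one point and three share none. The same therefore holds in $\mathcal U$.

A parabolic point of multiplicity $\nu+1$ has $\nu$ distinct immediate basins, so $\nu\le2$. If $\nu=1$, the complement of the basin lies, near that point, in arbitrarily thin sectors. This contradicts the corkscrew property. So (2) holds, and (3) follows.

By Lemma 1, for (4) it remains to show that a periodic contact point $b$ of two periodic members $V,W$ is parabolic. Take an iterate $F$ fixing $b$, $V$ and $W$. It preserves each of the two arc germs of $\partial V$ at $b$. Since fixed points are isolated, either $F$ or its local inverse contracts such an arc to $b$. By the snail lemma [Mi, Lemma 16.2], $b$ is repelling or parabolic.

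Suppose it is repelling. A punctured disk about $b$ is connected, so it is not covered by $\overline V\cup\overline W$. Take a small disk near $b$ missing both closures. Its iterated images under the local inverse of $F$ also miss $V\cup W$. They shrink to $b$, and contain disks of radius comparable to their distance from $b$. This contradicts Lemma 2.

### Sufficiency

We first show that every member is a quasidisk. By (5) and Lemma 1, it suffices to treat an attracting or parabolic immediate basin $U$. As in [LN, Appendix A], we use conformal welding. Here (N) makes the exterior map analytic on the whole circle, so no information on the postcritical set is needed.

Let $F$ be an iterate fixing $U$. Let $\phi:\mathbb D\to U$ and $\psi:\widehat{\mathbb C}\setminus\overline{\mathbb D}\to\widehat{\mathbb C}\setminus\overline U$ be Riemann maps, extended to the closures.

The map $F_-=\phi^{-1}F\phi$ is a Blaschke product of degree $d\ge2$. Its Julia set is the whole circle. Otherwise an arc of the circle would converge to its Denjoy–Wolff point, and an arc of $\partial U$ would converge under iteration to a parabolic point. Only countably many points of $J(f)$ do so.

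Thus $F_-$ is conjugate to $z^d$ on the circle. It has no parabolic point if $U$ is attracting, and exactly one, the Denjoy–Wolff point, if $U$ is parabolic. By (3), its parabolic points correspond exactly to those of $f$ on $\partial U$.

By Lemma 1(a) and Schwarz reflection, $F_+=\psi^{-1}F\psi$ is an analytic circle covering without critical points. The welding homeomorphism $\psi^{-1}\phi$ conjugates $F_-$ to $F_+$. In particular, every periodic point $w$ of $F_+$ is repelling or parabolic.

* If $\psi(w)$ is parabolic, then by (2) it has an immediate basin disjoint from $\overline U$. Orbits there converge to its cycle, so $w$ is not repelling.
* If $w$ is parabolic, then by symmetry an attracting petal at $w$ meets the exterior of the circle. So an open set converges to $\psi(w)\in J(f)$ under an iterate of $F$. By the classification of Fatou components, $\psi(w)$ is parabolic.

The welding therefore matches parabolic points. By (T3) it is quasisymmetric, so $U$ is a quasidisk.

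Pairs with disjoint closures are now round. By (3), (4) and Lemma 1, a touching pair is locally conformally equivalent to the pair of immediate basins of a parabolic point. It is round by (2) and (T2). Finally, (T1) shows that every finite subfamily is round. ∎

## 4. Proof of Theorem B

### Part (a)

By (T1), it suffices to show that pairs are uniformly round. As in [LN], we push forward to bounded depth. Touching pairs are then handled by reflection.

Let $\mathrm{Post}$ be the closure of the forward orbits of the critical values. By (N), no critical orbit lands on the boundary of a member. Each critical orbit visits only finitely many Fatou components. With (6), this shows that $\mathrm{Post}$ meets the closures of only finitely many members.

Fix $k\geq1$ so that the closures of the members of depth $k$ miss $\mathrm{Post}$. Let $\mathcal W$ be the finite family of members of depth at most $k$. By Theorem A, a quasiconformal map $\varphi$ sends all of them to round disks.

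For each $V_0$ of depth $k$, fix a round disk $D$ slightly larger than $\varphi(V_0)$ and concentric with it. Choose it so that $\overline D$ misses $\varphi(\mathrm{Post})$ and so that, for each $W_0\in\mathcal W\setminus\{V_0\}$:

* $\overline D$ misses $\varphi(\overline{W_0})$ if $W_0$ does not touch $V_0$;
* $\partial D$ crosses $\varphi(\partial W_0)$ if $W_0$ touches $V_0$.

Let $V$ have depth $k+n$, and put $V_0=f^n(V)$. There is a branch $\psi$ of $f^{-n}\circ\varphi^{-1}$ on $D$ that sends $\varphi(V_0)$ onto $V$. It is a uniformly quasiconformal embedding. By (T5), all members of $\mathcal U$ are uniform quasidisks.

Let $W\ne V$ have depth at most $k+n$. If $W$ misses $\psi(D)$, an annulus of modulus bounded below separates $V$ from $W$, and (T1) applies.

Otherwise $W_0=f^n(W)\in\mathcal W$ differs from $V_0$, and $\varphi(W_0)$ meets $D$. Since $D\cap\varphi(W_0)$ is connected,
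$$\psi^{-1}(W)=D\cap\varphi(W_0).$$
After a Möbius change of coordinate, $\varphi(W_0)$ is the lower half-plane. Choose a uniformly quasiconformal map $\chi$ of the sphere sending $W$ to the lower half-plane.

Then $\chi\psi$ sends the upper part of $D$ into the upper half-plane, and its real part into $\widehat{\mathbb R}$. Reflection gives a uniformly quasiconformal embedding, commuting with conjugation, of the double $D^\#$ of this upper part. Fix a symmetric smooth Jordan domain $X$ with $\varphi(\overline{V_0})\subset X\Subset D^\#$. Only finitely many pairs $(X,D^\#)$ are needed.

By (T5), the embedding is uniformly quasi-Möbius on $\overline X$, and the image of $X$ is a uniform symmetric quasidisk. Extend it from $\overline X$ to the complement, using symmetric Riemann maps and the Douady–Earle extension. We obtain a uniformly quasiconformal map $\Psi$ of the sphere that commutes with conjugation and preserves each half-plane. So $\chi^{-1}\Psi$ sends the round disks $\varphi(V_0),\varphi(W_0)$ onto $V,W$. ∎

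### Part (b)

Suppose $\mathcal U$ is round. By Theorem A, only (6) needs proof. Suppose $x\in\omega(c)\cap\partial V$, with $c$ critical and $V$ non-periodic. By Lemma 1(b), $x$ is not periodic. Consequently $c\in J(f)$, and by hypothesis (T4) applies to some disk $D(x,r)$. We may assume that $c$ and $x$ are finite.

Take $f^{n_i}(c)\to x$. Let $\phi_i$ map $\mathbb D$ conformally onto the component of $f^{-n_i}(D(x,r))$ containing $c$, with $\phi_i(0)=c$. The maps
$$b_i=(f^{n_i}\circ\phi_i-x)/r$$
are Blaschke products of bounded degree with $b_i(0)\to0$. Since $|b_i(0)|$ is the product of the moduli of the zeros, there are zeros $w_i\to0$.

Fix an arc in $(V\cup\{x\})\cap D(x,r)$ from $x$ to a point $x'\neq x$, and lift it starting at $w_i$. By the Schwarz–Pick lemma, the other endpoint of the lift stays away from $0$. Apart from its initial point, the $\phi_i$-image of the lift lies in a member $V_i$. Koebe's theorem gives
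$$\operatorname{dist}(c,V_i)\lesssim|w_i|\,|\phi_i'(0)|,\qquad \operatorname{diam}V_i\gtrsim|\phi_i'(0)|.$$
This contradicts Lemma 3. ∎

## 5. Proof of Corollary D

Necessity follows from Theorem A and Lemma 1.

Conversely, let $c$ be the critical point and $Z_0,\dots,Z_{p-1}$ the Siegel disks. By (T4), $c$ is recurrent and $\partial Z_i\subset\omega(c)$. If the orbit of $c$ entered $\bigcup\overline{Z_i}$, recurrence would put $c$ on some $\partial Z_i$. So it does not, and (1) and (N) follow. Conditions (2) and (3) are vacuous, and (5) is assumed.

Since the filled Julia set is full, two members have at most one contact point. There are no periodic points on $\partial Z_i$, so by Lemma 1 there are no contact points at all. Thus (4) holds.

Dudko and Lyubich [DL, Theorem 1.2] proved that, for every irrational $\theta$, the map $e^{2\pi i\theta}z+z^2$ is injective on a compact invariant set containing its critical point. By tuning theory [DH], $f^p$ has a quadratic-like restriction around $c$ that is hybrid equivalent to such a map. Label the small filled Julia sets $K_i\supset Z_i$ cyclically, with $c\in K_0$. Two of them meet at most in a periodic point [Mc, Theorem 7.3].

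Let $X_i\subset K_i$ be the limit set of $f^i(c)$ under $f^p$. Then $\omega(c)=\bigcup X_i$, and each map $f:X_i\to X_{i+1}$ is bijective. The set $X_i$ misses $\partial Z_j$ for $j\ne i$, so $\partial Z_i\subset X_i$.

If (6) fails, some $z\in X_i$ lies on the boundary of a member of depth one. Then $f(z)\in\partial Z_{i+1}$, so $f(z)$ has a second preimage in $\partial Z_i\subset X_i$. This contradicts injectivity. Theorem B(a) now applies. ∎

## 6. Proof of Theorem C

We make a critical orbit approach a Fatou component one scale at a time, with one more passage near the critical point for each scale. The resulting pullbacks are uniformly quasiconformally equivalent to pullbacks under a fixed hyperbolic quadratic polynomial. The nest of quadratic return maps is in the spirit of Lyubich's principal nest [Ly].

### Step 1. The family

Consider the following quotient of the McMullen family:
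$$f_\lambda(z)=\frac{\lambda(z+1)^4}{16z^2}=f_\lambda(1/z),\qquad 0<|\lambda|<1.$$
Its critical points are $-1\mapsto0\mapsto\infty\mapsto\infty$ and $c=1\mapsto\lambda$.

The unit circle maps onto $[0,\lambda]$, so $f_\lambda$ has a quadratic-like restriction about $\infty$ with range $\{|z|>1\}$. Hence the immediate basin $U$ of $\infty$ is a holomorphically moving quasidisk with $\overline U\subset\{|z|>1\}$.

If the orbit of $c$ avoids $\overline U$, pulling back shows that all components of the basin are quasidisks with disjoint closures. The only one of depth 1 is $T=1/U$. The only one of depth 2 is $A=f_\lambda^{-1}(T)$.

The formula $\lambda=16q^3/(1+q)^4$ defines an analytic diffeomorphism of $(0,1)$. The point $q=q(\lambda)$ is fixed, with multiplier $2(q-1)/(q+1)$. The value $f_\lambda^2(c)=(1+\lambda)^4/(16\lambda)$ exceeds $1/q$ for small $q$, and is less than $1$ at $q=1/3$. So there is a parameter $\lambda_0$ for which $q$ is repelling, $f^2(c)=1/q$ and $f^3(c)=q$.

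No relation $f_\lambda^r(c)=q(\lambda)$ holds identically. Otherwise it would continue to $1/3<q<1$, giving a postcritically finite map with an attracting fixed point of nonzero multiplier.

We now make three choices at $\lambda_0$.

*Targets.* Let $\xi\in\partial U$ be the repelling fixed point, and take $x\in\partial A$ with $f^2(x)=\xi$. Choose a backward orbit of $q$ that passes through a negative preimage of $q$ and converges to $\xi$. It avoids $c$, since the orbit of $c$ is positive. Pull its tail back to $x$ by the local inverse of $f^2$. By linearization at $\xi$, we get points $a_j$ with
$$|a_j-x|\asymp\operatorname{dist}(a_j,A)\asymp\theta^j$$
for some $\theta<1$.

Map $A$ to the left half-plane $H$, and $x$ to $0$, by a quasiconformal map of the sphere. By quasisymmetry, the images of the $a_j$ lie in a closed subsector of the right half-plane. Along a sparse arithmetic progression of indices, the ratios of their successive moduli lie in a compact subset of $(0,1)$. Pass to this subsequence and make a bi-Lipschitz correction in logarithmic coordinates. We obtain a quasiconformal map $\sigma$ with
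$$\sigma(A)=H,\qquad\sigma(x)=0,\qquad\sigma(a_j)=2^{-j}\quad(j\ge1).$$

*Inverse branches.* The set $\overline A\cup\{c\}$ misses the postcritical set. So on a neighborhood of it there are branches $\beta_n$ of $f^{-n}$ with $f\circ\beta_{n+1}=\beta_n$ and $\beta_n\to q$ uniformly. To obtain them, follow backward orbits of $x$ and $c$ converging to $q$, and use normality.

*Neighborhoods.* Take a smooth Jordan domain $N\supset\overline A$ and a disk $B=D(c,2\rho)$ with disjoint closures. Take them so close to $\overline A$ and $c$ that $Y=\overline N\cup\overline B$ misses each of the following:

* $\overline U\cup\overline T$;
* all $\beta_n(Y)$ with $n\ge1$;
* the closure of the set of all $f^s(c)$ and $f^s(a_j)$ with $s\ge1$.

This is possible because no point of $\overline A\cup\{c\}$ returns to that set. After discarding some initial $a_j$ and rescaling $\sigma$, we also have $\sigma^{-1}(\overline{\mathbb D})\subset N$.

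All of this persists for $\lambda$ in a small disk $\Lambda_0$ about $\lambda_0$. By the $\lambda$-lemma applied to $\partial A\cup\{a_j\}$, the map $\sigma$ can be chosen to depend continuously on $\lambda$. Put
$$D_j=\sigma^{-1}\big(D(0,\tfrac32\,2^{-j})\big),\qquad E_j=\sigma^{-1}\big(D(2^{-j},2^{-j-4})\big).$$

### Step 2. The parameter

**Lemma 4.** *There is $\lambda\in\Lambda_0$ for which all cycles other than $\infty$ are repelling, and for which there are integers $m_j$ and Jordan domains $Q_{j+1}\ni c$ ($j\ge0$) as follows. Write*
$$G_j=f^{m_j}|_{Q_{j+1}},\quad y_j=G_j(c),\quad \Omega_0=Q_0=N,\quad \Omega_{j+1}=G_j^{-1}(\Omega_j),$$
$$n_j=m_0+\dots+m_{j-1},\quad F_j=G_0\circ\dots\circ G_{j-1}:\Omega_j\to N,\quad p_j=F_j(c)\ \ (j\ge 1),$$
*with $n_0=0$ and $F_0=\mathrm{id}$. Then:*

*(i) $G_j$ is proper of degree two onto $N$ if $j=0$, and onto $B$ if $j\ge1$. Also $y_j\in\Omega_j$.*

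*(ii) $\operatorname{diam}Q_1<\rho/16$. For $j\ge1$, $Q_{j+1}\Subset\Omega_j$ and $\operatorname{diam}Q_{j+1}<16^{-j}\operatorname{diam}\Omega_j$.*

*(iii) $m_j>2n_j$, and $f^s(\overline{Q_{j+1}})\cap Y=\emptyset$ for $n_j<s<m_j$.*

*(iv) $p_{j+1}\in E_{j+1}$. For $j\ge1$, $y_j$ lies in the component $D_j'$ of $F_j^{-1}(D_j)$ containing $c$.*

*Proof.* Suppose (i)–(iv) hold for indices below $j$ on a disk $\Lambda_j$. Suppose that, at its center $\lambda_j$, the orbit of $c$ avoids $Y$ after time $n_j$ and lands on $q$. This is true for $j=0$.

If $j=0$, let $y(\lambda)=a_1$. Otherwise let $y(\lambda)\in D_j'$ be a local holomorphic solution of $F_j(y)=a_{j+1}$. It exists because the critical values of $F_j$ are $p_1,\dots,p_j$, none of which is $a_{j+1}$.

Fix $r>n_j$ with $f^r(c)=q$ at $\lambda_j$. By Hurwitz's theorem, the equation
$$f_\lambda^r(c)=\beta_n(y(\lambda))$$
has solutions tending to $\lambda_j$ as $n\to\infty$. Take one with $n$ large, call it $\lambda_{j+1}$, and put $m_j=r+n$. Let $Q_{j+1}$ be the component containing $c$ of $f^{-r}(\beta_n(N))$ if $j=0$, and of $f^{-r}(\beta_n(B))$ otherwise.

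At $\lambda_j$, the map $f^r$ has local degree two at $c$. So $G_j$ has degree two for large $n$, and $\operatorname{diam}Q_{j+1}\to0$ as $n\to\infty$. For $n_j<s\le r$, the set $f^s(\overline{Q_{j+1}})$ is close to $f^s_{\lambda_j}(c)\notin Y$. For $r\le s<m_j$, it lies in $\beta_{m_j-s}(Y)$. Hence (i)–(iv) hold at $\lambda_{j+1}$. There $p_{j+1}=a_{j+1}$, which restores the induction hypothesis on the orbit of $c$.

Conditions (i)–(iv) are open. The map at $\lambda_{j+1}$ is postcritically finite, and all its cycles other than $\infty$ are repelling. Choose $\Lambda_{j+1}\Subset\Lambda_j$ so that (i)–(iv) persist and all such cycles of period at most $j+1$ stay repelling. Finally, take $\lambda\in\bigcap\Lambda_j$. ∎

Fix this map $f$. Since $y_j\to c$, the point $c$ is recurrent, and its orbit avoids $\overline U$. Since $p_j\to x$, we have $x\in\omega(c)\cap\partial A$. A map with at most one infinite critical orbit has no Herman rings [Y], so the Fatou set is the basin of $\infty$.

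It remains to prove that its components are uniform quasidisks with $\Delta$ bounded below. Then $J(f)$ is a carpet, and $\mathcal U$ is round by (T1). We use the Euclidean metric.

### Step 3. Univalent pullbacks

Call a component of $F_\ell^{-1}(A)\subset\Omega_\ell$ *primary of level $\ell$*.

**Lemma 5.** *Let $V$ have depth at least 2. Some iterate $V'=f^k(V)$ is primary, say of level $\ell$, and has the following property. The branch $f^{-k}:V'\to V$ extends univalently to every simply connected domain $D$ with $V'\subset D\subset Q_\ell\setminus\Omega_{\ell+1}$.*

*Proof.* If $z\in\Omega_j$, $0\le t\le n_j$ and $f^t(z)\in Y$, then $t=\sum_{i\in I}m_i$ for some $I\subset\{0,\dots,j-1\}$. This follows by induction. For $z\in\Omega_{j+1}$, either $t\le n_j$, or $t\ge m_j$ by (iii). In the second case apply the induction hypothesis to $G_j(z)$. In particular, every time at which $c$ visits $Y$ is such a sum.

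For $I=\{i_1<\dots<i_s\}$, put $G_I=G_{i_1}\circ\dots\circ G_{i_s}$. Its natural domain $Q_I$ contains $\Omega_{i_s+1}$. It is connected, because at each stage the domain being pulled back contains the critical value $y_i\in\Omega_i$. The map $G_I$ is proper onto $N$ if $i_1=0$, and onto $B$ otherwise. Also $G_I(c)\in\Omega_{i_1}$.

Suppose that $t\ge1$ and $f^t(c)=G_I(c)\in Q_\ell\setminus\Omega_{\ell+1}$. We claim that $i_1=\ell$. Clearly $i_1\le\ell$. If $i_1<\ell$, then $f^t(c)\in Q_{i_1+1}$, so $t+m_{i_1}$ is also a sum of distinct $m_i$. This is impossible, because $m_j>2n_j$ makes expansions in the $m_i$ with digits $0,1,2$ unique.

Let $V$ have depth $n+2$. Take $\ell$ maximal such that $k=n-n_\ell\ge0$ and $V'=f^k(V)\subset\Omega_\ell$. Pull $D$ back along the orbit of $V$. Suppose the $t$-th pullback, for some $1\le t\le k$, contains a critical point. That point is $c$, since the other critical points map into $\{0,\infty\}$. So the pullback lies in some $Q_I$ with $\min I=\ell$. Then $f^{k-m_\ell}(V)\subset G_\ell^{-1}(V')\subset\Omega_{\ell+1}$, contradicting maximality. ∎

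### Step 4. The model

Let $P(z)=z^2+3/16$, and let $g$ be its Green function, so that $g\circ P=2g$. The fixed points are $1/4$, which is attracting, and $3/4$, which is repelling. The orbit $P^j(0)$ increases to $1/4$. The filled Julia set $K(P)$ is a closed quasidisk.

Let $\Pi$ be the entire function with $\Pi(0)=3/4$, $\Pi'(0)=-1$ and $\Pi(3w/2)=P(\Pi(w))$. It maps $(0,\infty)$ onto $(1/4,3/4)$. For small $\eta$, it maps the sector $|\arg w|\le\eta$ into the right half-plane and tends to $1/4$ at infinity there. Since $P$ is injective on that half-plane, the functional equation shows that $\Pi$ is injective on the sector.

Put $L=\Pi(\{|\arg w|<\eta\})$. Its two boundary arcs are smooth away from the fixed points. Near those points they are dilation invariant in linearizing coordinates. So $L$ is a quasidisk, symmetric about $\mathbb R$, with $P^{-1}(L)=L\cup(-L)$.

Put $B_0=N$ and $B_j=D(y_j,4^{-j}\rho)$ for $j\ge1$. By (ii), $\operatorname{diam}\Omega_j<16^{-j}\rho$ for $j\geq 1$, so $\Omega_j\subset B_j$.

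**Lemma 6.** *There are uniformly quasiconformal maps $h_j:\mathbb C\to\mathbb C$ such that $h_0(A)=L$, $h_0(N)\supset\{g<1\}$, $h_j(c)=0$ for $j\ge1$, and*
$$P\circ h_{j+1}=h_j\circ G_j\quad\text{on}\quad G_j^{-1}(B_j)=(P\circ h_{j+1})^{-1}(h_j(B_j)).$$

*Proof.* Modify $\sigma$ by uniformly quasiconformal maps supported in the disjoint disks $D(2^{-j},2^{-j-3})$, so that $\sigma(p_j)=2^{-j}$. This does not change the sets $D_j$.

The construction of $\sigma$, done symmetrically for $L$, gives a quasiconformal map $\tau$ preserving $\widehat{\mathbb R}$, with $\tau(L)=H$ and $\tau(P^j(0))=2^{-j}$ for $j\ge1$. No subsequence is needed, since $\frac14-P^j(0)\asymp P^{j+1}(0)-P^j(0)\asymp2^{-j}$.

The map $\tau^{-1}\sigma$ sends $N$ to a neighborhood of the full continuum $\overline L\cup[P(0),1/4]$. Postcompose it with a diffeomorphism equal to the identity near this continuum, to obtain $h_0$ with $h_0(\infty)=\infty$ and $h_0(N)\supset\{g<1\}$. Then
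$$h_0(p_j)=P^j(0),\qquad \gamma_j:=h_0^{-1}\big([P^j(0),P^{j+1}(0)]\big)\subset D_j.$$

Write $G_j=y_j+\chi_j^2$, with $\chi_j$ conformal. The map $\chi_0$ extends quasiconformally to $\mathbb C$. For $j\ge1$, the inverse $\chi_j^{-1}$ is univalent on $D(0,\sqrt\rho)$. Its restriction to $D(0,2^{-j}\sqrt\rho)$ extends to $\mathbb C$ with dilatation at most $(1+2^{-j})/(1-2^{-j})$. To see this, apply the $\lambda$-lemma to the motion $(\chi_j^{-1}(tz)-c)/t$, $|t|<1$.

We obtain quasiregular double branched covers $\widetilde G_j$ of $\mathbb C$ that equal $G_j$ on $\widetilde G_j^{-1}(B_j)=G_j^{-1}(B_j)$. The product of their dilatations is finite.

Whenever $h_j(y_j)=P(0)$, the equation $P\circ h_{j+1}=h_j\circ\widetilde G_j$ defines a quasiconformal map $h_{j+1}$, up to sign, with $h_{j+1}(c)=0$. The dilatations remain bounded. The condition holds for $j=0$, since $y_0=p_1$.

Suppose $h_j$ has been defined, with $j\ge1$. Then
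$$h_j(\Omega_j)=P^{-j}(h_0(N)),\qquad P^j\circ h_j=h_0\circ F_j\ \text{ on }\Omega_j. \tag{$*$}$$
Since $p_1,\dots,p_{j-1}\notin D_j$, the map $F_j:D_j'\to D_j$ has degree two. The arcs $h_j^{-1}(\pm[0,P(0)])$ start at $c$ and are mapped by $F_j$ onto $\gamma_j$. So their other endpoints are the two preimages of $p_{j+1}$ in $D_j'$. By (iv), one of them is $y_j$. Choose the sign of $h_j$ so that $h_j(y_j)=P(0)$, and continue. ∎

By $(*)$, the sets $h_j(\Omega_j)$ are uniformly bounded and contain $K(P)$. Uniform quasisymmetry and (ii) therefore give:

$(**)$ We have $\operatorname{diam}h_j(\Omega_{j+1})\to0$. For large $j$, any given compact subset of $\mathbb C$ lies in $h_j(B_j)$. The same holds for $h_j(Q_j)$, which contains $P^{-1}(h_{j-1}(B_{j-1}))$.

### Step 5. Uniform quasidisks

A *collar* of a domain is a simply connected neighborhood of its closure. Collars are *uniform* if the resulting annuli have moduli bounded below.

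Take a Jordan collar $M$ of $-L$ that is compactly contained in the left half-plane. All forward images of $D(0,1/4)$ under $P$ lie in the right half-plane. So all iterated pullbacks of $M$ are univalent and miss $D(0,1/4)$.

Each component of $P^{-\ell}(L)$ is either $L$, $-L$, or a pullback of $-L$. Give it the collar $-M$, $M$, or the corresponding pullback of $M$. These collars are uniform and lie in a fixed compact subset of $\mathbb C\setminus\{0\}$. By Koebe's theorem, the components are uniform quasidisks. They also have $\Delta$ bounded below. Indeed, given two of them, the collar of one that takes at least as long to reach $L$ misses the other.

By $(*)$, $h_\ell$ maps the primary components of level $\ell$ onto the components of $P^{-\ell}(L)$. For large $\ell$, $(**)$ shows that the $h_\ell$-preimages of the collars lie in $Q_\ell\setminus\Omega_{\ell+1}$.

Each of the finitely many remaining primary components $V'$ also has a collar in $Q_\ell\setminus\Omega_{\ell+1}$. This is because $f^{m_\ell}$ sends $\overline{V'}$ into $\overline U\cup\overline T$ and sends $\overline{\Omega_{\ell+1}}$ into $Y$.

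By Lemma 5 and Koebe's theorem, all components $V$ of depth at least 2 are uniform quasidisks with uniform collars. These collars omit $c$: each either misses $\Omega_{\ell+1}$ or is mapped univalently by $f$. Consequently there is a constant $C$ such that, for all such $V$,
$$\max_{\overline V}|z-c|\le C\min_{\overline V}|z-c|. \tag{$\dagger$}$$

### Step 6. Uniform separation

By $(\dagger)$ and uniform quasisymmetry, there is an integer $u\geq 1$ such that no set $h_j(\overline W)$, with $j\ge1$ and $W$ of depth at least 2, meets both $\{g=1\}$ and $\{g=2^u\}$. By $(**)$, choose $b\ge1$ with $\{g\le2^u\}\subset h_j(B_j)$ for all $j\ge b$.

**Claim.** *If $0\le i\le\ell-b$ and $W$ is a Fatou component, then $h_\ell(\overline W)$ does not meet both $\{g=2^{-i}\}$ and $\{g=2^{u-i}\}$.*

Otherwise it contains an arc $\Gamma\subset\{g\le2^{u-i}\}$ joining these two levels. Applying Lemma 6 $i$ times gives $P^i(\Gamma)\subset h_{\ell-i}(\overline{W_1}\cap B)$ for some Fatou component $W_1$. Since $\overline{W_1}$ meets $B$, it has depth at least 2. This contradicts the choice of $u$, and proves the claim.

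Now let $V'$ be primary of level $\ell$, and let $W'\ne V'$ have depth at most that of $V'$, which is $n_\ell+2$. We show that $\Delta(V',W')$ is bounded below.

There are finitely many such pairs with $\ell<b$. The cases $W'=U$ and $W'=T$ are clear, since $V'\subset Y$. The case where $W'$ is primary of level $\ell$ follows from Step 5.

In the remaining case, $W'$ misses $\Omega_\ell$, because $A$ is the only component of depth at most 2 that meets $N$. So $(*)$ gives
$$t:=\min_{h_\ell(\overline{W'})}g\ \ge\ 2^{-\ell}.$$
Extend the Böttcher coordinate of $P$ to a quasiconformal map $\Phi$ of $\mathbb C$. Then $V^*=\Phi h_\ell(V')$ lies in $\mathbb D$, and $W^*=\Phi h_\ell(W')$ is a bounded uniform quasidisk at distance $e^t-1$ from $\mathbb D$.

If $t>1$, then $\Delta(V^*,W^*)\ge(e-1)/2$. If $t\le1$, choose $0\le i\le\ell-b$ with $t\le2^{-i}\le2^{b+1}t$. By the claim,
$$W^*\subset\{t\le\log|z|\le2^{u+b+1}t\}.$$
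This annulus has width $O(t)$, so the corkscrew property gives $\operatorname{diam}W^*=O(t)$. In both cases $\Delta(V^*,W^*)$ is bounded below. By quasisymmetry, so is $\Delta(V',W')$.

Finally, take any distinct components $V,W$, where the depth of $V$ is at least 2 and at least that of $W$. Suppose $\Delta(V,W)<\varepsilon^2$, with $\varepsilon$ small. Choose a continuum $E\subset\overline W$ that contains a point nearest to $V$ and has
$$\operatorname{diam}E=\varepsilon\min(\operatorname{diam}V,\operatorname{diam}W).$$
Then $E$ lies well inside the collar of $V$, where the map $f^k$ of Lemma 5 is injective with bounded distortion. Thus $V'=f^k(V)$ and $W'=f^k(W)$ are distinct, and $\Delta(V',W')=O(\varepsilon)$. By the previous estimate, $\varepsilon$ is bounded below. This completes the proof of Theorem C. ∎

**Remark.** Condition (6) does not follow from (1)–(5). Repeat the perturbations of Lemma 4 with $y=a_{j+1}$ at every stage, and with $m_j\to\infty$. In place of (i)–(iv), retain the open conditions that $f^{m_j}(c)\in E_{j+1}$ and that $f^s(c)\notin\overline B\cup\overline U$ for $1\le s\le m_j$. The limit map satisfies (1)–(5), its critical point $c$ is non-recurrent, and $x\in\omega(c)$. By Theorem B(b), its Fatou components do not form a round family, although every finite subfamily is round.
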